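\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newcommand{\bbR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title[Sharp weighted estimates for Carleson operators]
{On sharp weighted estimates for the lacunary Carleson and Walsh--Carleson operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the lacunary Carleson operator obeys the same $A_p$-$A_\infty$ estimate as the
Hilbert transform, so that its $A_2$ bound is linear. For the Walsh--Carleson operator, the sharp
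power of the $A_p$ characteristic is then shown to be $\frac 3{2(p-1)}$ for $1<p\le 2$.
Both results improve on bounds of Di Plinio and Lerner. The proofs use stopping intervals,
entropy, and the approach of Lacey and Li to weighted square functions.
\end{abstract}

\maketitle

\section{Introduction}

How much does a supremum over frequencies cost in a weighted inequality?
Carleson operators have been known to be bounded with $A_p$ weights since the work of Hunt and
Young \cite{HY}. For a single singular integral, the dependence on the weight is given by the
$A_2$ theorem \cite{H2} and the $A_p$-$A_\infty$ inequality \cite{HL}. Di Plinio and Lerner
\cite{DPL} obtained quantitative bounds for the Carleson operator, for its lacunary version, and
for its Walsh analog, and left their sharpness in $[w]_{A_p}$ open. The history of the question,
and its ties to convergence near $L^1$, can be found in \cite{DPL,DP,Lie}.
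The lacunary and the Walsh operators are the subject of this paper.

We first fix the definitions. A set $\Lambda\subset\bbR\setminus\{0\}$ is \emph{lacunary} if the
number of its points with $2^k\le|\lambda|<2^{k+1}$ is bounded in $k\in\mathbb Z$.
With $H$ the Hilbert transform, the lacunary Carleson operator is
\[
C_\Lambda f=\sup_{\lambda\in\Lambda}\bigl|H(e^{i\lambda\,\cdot}f)\bigr| .
\]
Write $w(I)=\int_I w$ and $\av w_I=w(I)/|I|$, let $M$ be the maximal function, and set
\[
[w,\sigma]_{A_p}=\sup_I\av w_I\av\sigma_I^{p-1},\qquad
[w]_{A_\infty}=\sup_I\frac1{w(I)}\int_I M(w\one_I),
\]
and $[w]_{A_p}=[w,w^{1-p'}]_{A_p}$. The estimate of \cite{DPL} is
\begin{equation}\label{e:DPL}
\|C_\Lambda\|_{L^p(w)}\lesssim [w]_{A_p}^{\max\{1,\frac1{p-1}\}}\log(e+[w]_{A_p}).
\end{equation}
The logarithm reflects the behavior of $C_\Lambda$ near $L^1$. This operator is not of weak type
$(1,1)$, see \cite{K}, and so it is not dominated by the usual sparse operators.
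Nevertheless, the supremum turns out to cost nothing.

\begin{Theorem}\label{t:lac}
Let $\Lambda$ be lacunary and $1<p<\infty$. If $w,\sigma\in A_\infty$ and
$[w,\sigma]_{A_p}<\infty$, then
\begin{equation}\label{e:strong}
\|C_\Lambda(\cdot\,\sigma)\|_{L^p(\sigma)\to L^p(w)}\lesssim
[w,\sigma]_{A_p}^{\frac1p}\bigl([w]_{A_\infty}^{\frac1{p'}}+[\sigma]_{A_\infty}^{\frac1p}\bigr).
\end{equation}
Moreover, for $w\in A_p$,
\begin{equation}\label{e:weak}
\|C_\Lambda\|_{L^p(w)\to L^{p,\infty}(w)}\lesssim [w]_{A_p}.
\end{equation}
The implied constants depend only on $p$ and $\Lambda$.
\end{Theorem}

For $\sigma=w^{1-p'}$, inequality \eqref{e:strong} gives \eqref{e:DPL} without the logarithm.
This bound and \eqref{e:weak} are sharp, since they are sharp for $H$.
The closest earlier result is Lie's theorem \cite{Lie} that the lacunary Carleson operator maps
$L\log L$ into $L^1$. An inequality of that type follows from the linear $A_2$ bound by the
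extrapolation theorems of Rubio de Francia and Yano.

The idea of the proof comes from Lacey and Li \cite{LL}. They showed that an $\ell^r$ sparse
square function with $r\ge p$ costs only
$[w,\sigma]_{A_p}^{1/p}[\sigma]_{A_\infty}^{1/p}$. Their argument applies to any coefficients
that are packed by a local entropy $\int_I M(u\one_I)$, in the sense of Treil and Volberg
\cite{TV}. We record this in Lemma~\ref{l:embed}. We then run stopping times for the function and
the dual function together. On each stopping interval, the modulated functions split into a part
that is common to all frequencies, which gives a sparse form, and a remainder whose squares, summed
over \emph{all} frequencies, are packed by entropy. The splitting is modeled on the weighted
martingale expansions of Nazarov, Treil and Volberg \cite{NTV}.

\smallskip
Our second topic is the supremum over all frequencies, for Walsh series. For
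$x=\sum_{k\ge0}x_k2^{-k-1}\in[0,1)$ and $\xi=\sum_{k\geq 0}\xi_k2^k$ in binary, let
$\chi_\xi(x)=(-1)^{\sum\xi_kx_k}$, and
\[
S_\xi f=\sum_{\eta<\xi}\Bigl(\int f\chi_\eta\Bigr)\chi_\eta,\qquad \cW f=\sup_{\xi}|S_\xi f| .
\]
In this setting, the characteristics of a weight are taken over dyadic intervals of $[0,1)$.
For $1<p\le2$ the bound in \cite{DPL} is $\|\cW\|_{L^p(w)}\lesssim[w]_{A_p}^{2/(p-1)}$, while a
martingale transform has exponent $\frac1{p-1}$. The truth is halfway between.

\begin{Theorem}\label{t:walsh}
Let $\Phi_p(t)=\sup\{\|\cW\|_{L^p(w)}:[w]_{A_p}\le t\}$ for $t\ge1$. Then
\[
\Phi_p(t)\simeq t^{\frac3{2(p-1)}},\quad 1<p<2,
\qquad\text{and}\qquad
t^{\frac32}\lesssim\Phi_2(t)\lesssim t^{\frac32}\sqrt{\log(e+t)} .
\]
The implied constants depend only on $p$.
\end{Theorem}

Here we control $\cW$ by a single square function with coefficients packed by entropy, and apply
Lemma~\ref{l:embed} again. The coefficients come from a dynamic form of Chang's lemma \cite{Ch},
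inspired by its entropic proof in \cite{IMR}. The comparison with $\cW$ combines Carleson's
selection of large coefficients \cite{C} with an exponential good-$\lambda$ inequality in the manner
of Chang, Wilson and Wolff \cite{CWW}. For the lower bound, growth of the order found by Bochkarev
\cite{Bo} is repeated on many level sets of the maximal function, and is converted into a weight as
in \cite{LPR}.

We do not know if the logarithm is needed at $p=2$, and we do not determine $\Phi_p$ for $p>2$.
Nor do we treat the full trigonometric Carleson operator. For that operator see \cite{DPF}, and the
recent preprint \cite{OAI} on convergence in $L\log L$. The latter is not used here, and we have not
compared its method with ours.

\section{Proof of Theorem~\ref{t:lac}}

We start with the embedding that is common to both theorems. Let $\cD=\bigcup_n\cD_n$ be a grid of
intervals, where $\cD_{n+1}$ is obtained by cutting each interval of $\cD_n$ into equal children.
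There are four children in this section, and two in the next. Let $\E_n$ be the conditional
expectation onto $\cD_n$, and $D_n=\E_{n+1}-\E_n$. We write
$\av\phi^u_I=u(I)^{-1}\int_I\phi u$, with $0/0=0$, and
\[
M_Ru=\sup_{I\in\cD,\,I\subset R}\av u_I\one_I,\qquad
M^\sigma\phi=\sup_{I\in\cD}\av{|\phi|}^\sigma_I\one_I .
\]
A family $\cS\subset\cD$ is \emph{sparse} if, for each $Q\in\cS$, the members of $\cS$ strictly
inside $Q$ cover at most half of $Q$.

Two standard facts are used repeatedly. Let the intervals of $\cS\subset\cD$ have bounded length,
let $\mu$ be a measure, and let $a_I,c_I\ge0$. Splitting $\{I:c_I>t\}$ according to its maximal
elements, we see that
\begin{equation}\label{e:cake}
\sum_{I\in\cS,\,I\subset R}a_I\le\mu(R)\ \text{ for all }R\in\cS
\quad\Longrightarrow\quad
\sum_{I\in\cS}c_Ia_I\le\int\sup_{I\in\cS}c_I\one_I\,d\mu .
\end{equation}
Next, let $u\ge0$ be bounded and $t>\av u_R$. The maximal intervals in $R$ on which the average of
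$u$ exceeds $t$ cover $R\cap\{u>t\}$, and these averages are at most $4t$. Therefore
\begin{equation}\label{e:stein}
\int_Ru\log\frac u{\av u_R}\le\int_{\av u_R}^\infty u(R\cap\{u>t\})\frac{dt}t\le4\int_RM_Ru .
\end{equation}

The next lemma is a variant of the case $p\le r$ in \cite[\S2]{LL}.

\begin{Lemma}\label{l:embed}
Let $u=\phi\sigma\ge0$ be bounded, let $\cS\subset\cD$ be finite, and let $a_I\ge0$ satisfy
\begin{equation}\label{e:pack}
\sum_{I\in\cS,\,I\subset R}a_I\le\int_RM_Ru,\qquad R\in\cS .
\end{equation}
Then, for $1<p<\infty$,
\[
\sum_{I\in\cS}(\av\phi^\sigma_I)^{p-1}a_I\le4(p')^p[\sigma]_{A_\infty}\|\phi\|_{L^p(\sigma)}^p .
\]
\end{Lemma}

\begin{proof}
Let $\mathcal F$ be the principal intervals of $u$ in $R$. That is, $R\in\mathcal F$, and the
successors of $F\in\mathcal F$ are the maximal $I\subset F$ with $\av u_I>2\av u_F$. This family is
sparse, so $\sum_{F'\subset F}\sigma(F')\le2[\sigma]_{A_\infty}\sigma(F)$ for $F\in\mathcal F$.
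By \eqref{e:cake},
\[
\int_RM_Ru\le2\sum_{F\in\mathcal F}\av\phi^\sigma_F\,\sigma(F)
\le4[\sigma]_{A_\infty}\int_RM^\sigma\phi\,d\sigma .
\]
Apply \eqref{e:cake} again, with $d\mu=4[\sigma]_{A_\infty}M^\sigma\phi\,d\sigma$, and then Doob's
inequality.
\end{proof}

We now reduce to a dyadic model. Let $h_I$ and $k_I$ be supported on $I$, and take the values
$|I|^{-1/2}(1,1,-1,-1)$ and $|I|^{-1/2}(1,-1,-1,1)$ on its four quarters. By Petermichl's theorem
\cite{P}, in the form given in \cite{H1}, $H$ is a constant multiple of an average, over translated
and dilated dyadic grids, of the operators $g\mapsto\sum_I\av{g,h_I}k_I$. The average is a Bochner
integral in $L^2$ when $g\in L^2$. We separate even and odd generations. By Minkowski's inequality
and Fatou's lemma, it is then enough to give uniform bounds with $H$ replaced by
\[
T=\sum_{-K\le n<K}T_n,\qquad T_ng=\sum_{I\in\cD_n}\av{g,h_I}k_I,
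\]
where the intervals of $\cD_n$ have length $\rho4^{-n}$, and $1\le\rho<4$. Note that
\[
|T_ng|\le\E_n|g|,\qquad \E_mT=T\E_m=\sum_{n<m}T_n .
\]
Every subsum of $T$ is bounded on $L^s$, $1<s<\infty$, with a norm depending only on $s$, since it
does not increase the dyadic square function.

We may assume that $f$ is bounded with compact support, and we set $u=|f|$. After splitting
$\Lambda$ into boundedly many parts and using monotone convergence, we may assume that
$\Lambda=\{\lambda_k\}$ is finite, with $4^k\le|\lambda_k|<4^{k+1}$. Write
\[
e_k(x)=e^{i\lambda_kx},\qquad u^*=\max_{-K\le n<K}\E_nu,\qquad T^\sharp f=\sup_m|\E_mTf| .
\]
Call a finite sequence $(F_m)$ \emph{admissible} if $F_m=\E_mF_m$, $|F_m|\le\E_mu$, and
\begin{equation}\label{e:adm}
\sum_{m\ge n}\int_R\frac{|F_m|^2}{\E_mu}\le\int_RM_Ru,\qquad R\in\cD_n,\ n\in\mathbb Z .
\end{equation}

\begin{Lemma}\label{l:reduce}
There are admissible sequences $(F^j_m)_m$, $j\ge0$, such that
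\[
\sup_k|T(e_kf)|\lesssim u^*+T^\sharp f+\sum_{j\ge0}4^{-j}\sup_m|TF^j_m| .
\]
\end{Lemma}

\begin{proof}
On an interval of $\cD_n$, the oscillation of $e_k$ is $O(4^{k-n})$ and its average is
$O(4^{n-k})$. The first bound gives $|T_n(e_kf)-e_kT_nf|\lesssim4^{k-n}u^*$. So the generations
$n\ge k$ contribute $O(u^*+T^\sharp f)$.

For $n<k$, write $f=\E_{n+1}f+\sum_{n<m<k}D_mf+(f-\E_kf)$. The first term contributes
\[
|T_n(e_k\E_{n+1}f)|=|T_n(\E_{n+1}e_k\cdot\E_{n+1}f)|\lesssim4^{n-k}u^*,
\]
which is summable. The other terms, summed over $n<k$, give $\sum_{j\ge0}TG^j_{k-j}$, where
\[
G^0_m=\E_m\bigl(e_m(f-\E_mf)\bigr),\qquad G^j_m=\E_m(e_{m+j}D_mf),\quad j\ge1 .
\]
We put $G^j_m=0$ if there is no frequency $\lambda_{m+j}$. When $j\ge1$, we can replace $e_{m+j}$ by
$\E_{m+1}e_{m+j}=O(4^{-j})$. When $j=0$, we expand $f-\E_mf=\sum_{l\ge m}D_lf$, and replace $e_m$ by
$e_m-\E_le_m=O(4^{m-l})$ in the term with index $l$. In all cases
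\[
4^j|G^j_m|\lesssim\min\Bigl\{\E_mu,\ \sum_{l\ge m}4^{m-l}\E_m|D_lf|\Bigr\}.
\]
By Cauchy--Schwarz, $(\E_m|D_lf|)^2\le\E_mu\cdot\E_m(|D_lf|^2/\E_lu)$. Hence
$F^j_m=c4^jG^j_m$ is admissible for a small absolute constant $c$, provided that
\begin{equation}\label{e:buckley}
\sum_{l\ge n}\int_R\frac{|D_lf|^2}{\E_lu}\lesssim\int_RM_Ru,\qquad R\in\cD_n .
\end{equation}
This is a form of Buckley's summation condition \cite{B2}. To prove it, split $f$ into four
nonnegative functions $g\le u$. For $0\le t\le4s$ we have
\[
(t-s)^2/s\le8\bigl(t\log t-s\log s-(1+\log s)(t-s)\bigr).
\]
Take $t=\E_{l+1}g$ and $s=\E_lg$, and integrate over $R$. The linear term disappears and the rest
telescopes, so $\sum_{l\ge n}\int_R|D_lg|^2/\E_lg\le8\int_Rg\log(g/\av g_R)$.
Now \eqref{e:stein} gives \eqref{e:buckley}.
\end{proof}

The modulations play no further role, and we prove the following more general estimate, which
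involves no weights.

\begin{Theorem}\label{t:sparse}
Let $(F_m)$ be admissible, let $v\ge0$ be locally integrable, and let $2\le s<\infty$. There are a
finite sparse family $\cS$, numbers $a_Q\ge0$ satisfying \eqref{e:pack}, and numbers $b_Q$ with
\begin{equation}\label{e:b}
0\le b_Q\le v(Q),\qquad \sum_{Q\in\cS,\,Q\subset R}b_Q\lesssim v(R),\quad R\in\cS,
\end{equation}
such that $\int(u^*+T^\sharp f+\sup_m|TF_m|)\,v\lesssim I+I\!I_s$, where
\[
I=\sum_{Q\in\cS}\av u_Q\av v_Q|Q|,\qquad
I\!I_s=\sum_{Q\in\cS}\av u_Q^{\frac1{s'}}\av v_Q^{\frac1s}\,a_Q^{\frac1s}\,b_Q^{\frac1{s'}} .
\]
The implied constants depend only on $s$.
\end{Theorem}

\begin{proof}
The maximal members of $\cS$ are the intervals $Q\in\cD_{-K}$ with $u(Q)>0$. The successors of
$Q\in\cS$ are the maximal intervals $L\subset Q$, of generation less than $K$, for which
\[
\av u_L>4\av u_Q\qquad\text{or}\qquad\av v_L>4\av v_Q .
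\]
Then $\cS$ is finite and sparse, and $u^*\le4\sum_Q\av u_Q\one_Q$. This accounts for $u^*$.

Let $\cP(Q)$ be the partition of $Q$ into its successors and the remaining intervals of $\cD_K$.
Denote by $\Pi_Q$, $\Pi^u_Q$, $\Pi^v_Q$ the conditional expectations onto $\cP(Q)$ with respect to
$dx$, $u\,dx$, $v\,dx$, extended by zero outside $Q$. The parent of a member of $\cP(Q)$ did not
meet the stopping condition, so
\[
u_Q:=\Pi_Qu\le16\av u_Q,\qquad v_Q:=\Pi_Qv\le16\av v_Q .
\]
Let $T_Q$ be the subsum of $T$ over the intervals whose smallest ancestor in $\cS$ is $Q$. For these
intervals, $h_I$ and $k_I$ are constant on the members of $\cP(Q)$. Therefore
$\E_mT_Q=\Pi_Q\E_mT_Q\Pi_Q$. By Doob's inequality in $L^2$, for any $|g|\le u$,
\begin{equation}\label{e:local}
\int\sup_m|\E_mT_Qg|\,v=\int\sup_m|\E_mT_Q\Pi_Qg|\,v_Q\lesssim\av u_Q\av v_Q|Q| .
\end{equation}
Taking $g=f$ and summing over $Q$ accounts for $T^\sharp f$.

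\medskip
For the main term put $\phi_m=F_m/\E_mu$, so that $|\phi_m|\le1$ and
\[
TF_m=T\E_m(\phi_mu)=\sum_{Q\in\cS}\E_mT_Q(\phi_mu).
\]
Choose indicator functions $\gamma_m$ of disjoint sets with
$\sup_m|TF_m|=\sum_m\gamma_m|TF_m|$. We split
\[
\Pi_Q(\phi_mu)=\av{\phi_m}^u_Q\,u_Q+u_Q\Delta_Q\phi_m,\qquad
\Delta_Q\phi_m:=\Pi^u_Q\phi_m-\av{\phi_m}^u_Q\one_Q .
\]
The first part is the same function for every $m$, up to a scalar of modulus at most one.
So its contribution is at most $CI$, by \eqref{e:local} with $g=u$. It remains to bound
\begin{equation}\label{e:rest}
\sum_{Q\in\cS}\sum_m\int X_{Q,m}\,(\Pi^v_Q\gamma_m)\,v_Q,\qquad
X_{Q,m}:=|\E_mT_Q(u_Q\Delta_Q\phi_m)| .
\end{equation}

Set $a_Q=\sum_m\|\Delta_Q\phi_m\|_{L^2(u)}^2$. For fixed $m$, the functions $\Delta_Q\phi_m$ are
orthogonal martingale differences in $L^2(u)$. If $R\in\cS\cap\cD_n$ and $m\le n$, those with
$Q\subset R$ vanish, since $\phi_m$ is constant on $R$. Hence
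\[
\sum_{Q\subset R}a_Q\le\sum_{m>n}\int_R|\phi_m|^2u=\sum_{m>n}\int_R\frac{|F_m|^2}{\E_mu},
\]
and \eqref{e:pack} follows from \eqref{e:adm}. Since $|\Delta_Q\phi_m|\le2$ and $s\ge2$, the
$L^2$ and $L^s$ bounds for subsums of $T$ give
\begin{equation}\label{e:X}
\|X_{Q,m}\|_1\lesssim\av u_Q|Q|,\qquad \sum_m\|X_{Q,m}\|_s^s\lesssim\av u_Q^{s-1}a_Q .
\end{equation}

On the dual side, put
\[
Y_{Q,m}=\bigl(\Pi^v_Q\gamma_m-2\av{\gamma_m}^v_Q\bigr)_+\one_Q,\qquad
b_Q=\sum_m\int Y_{Q,m}^{s'}\,v .
\]
As $\sum_m\gamma_m\le1$, we have $b_Q\le v(Q)$. For $t,\tau\ge0$, strict convexity and homogeneity
show that
\[
(t-2\tau)_+^{s'}\lesssim t^{s'}-\tau^{s'}-s'\tau^{s'-1}(t-\tau).
\]
It follows that
\[
\int Y_{Q,m}^{s'}v\lesssim\int_Q(\Pi^v_Q\gamma_m)^{s'}v-(\av{\gamma_m}^v_Q)^{s'}v(Q).
\]
The right side telescopes over $Q\subset R$, to at most $\int_R\gamma_mv$. Summing over $m$ proves
\eqref{e:b}.

Insert $\Pi^v_Q\gamma_m\le2\av{\gamma_m}^v_Q+Y_{Q,m}$ in \eqref{e:rest}. The first term contributes
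at most $CI$, by \eqref{e:X} and $\sum_m\av{\gamma_m}^v_Q\le1$. For the second, H\"older's
inequality gives
\[
\sum_m\int X_{Q,m}Y_{Q,m}v_Q\lesssim
\bigl(\av u_Q^{s-1}a_Q\bigr)^{\frac1s}\bigl(\av v_Q^{s'-1}b_Q\bigr)^{\frac1{s'}},
\]
and the sum over $Q$ is $I\!I_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lac}]
By Lemma~\ref{l:reduce} and duality, we only have to estimate $I$ and $I\!I_s$.
For \eqref{e:strong}, write $u=\phi\sigma$ and $v=gw$, with
$\|\phi\|_{L^p(\sigma)}=\|g\|_{L^{p'}(w)}=1$. The $A_p$-$A_\infty$ inequality for sparse operators
(\cite{HL}, or \cite[\S2]{LL} with $r=1$) states that
\[
I\lesssim[w,\sigma]_{A_p}^{\frac1p}
\bigl([w]_{A_\infty}^{\frac1{p'}}+[\sigma]_{A_\infty}^{\frac1p}\bigr).
\]
Take $s=\max\{2,p\}$. If $p<2$, then $I\!I_2\le I+I\!I_p$. Indeed, with $\alpha=a_Q/u(Q)$ and
$\beta=b_Q/v(Q)\le1$, we have $(\alpha\beta)^{1/2}\le1$ when $\alpha\le\beta$, and
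$(\alpha\beta)^{1/2}\le\alpha^{1/p}\beta^{1/p'}$ otherwise. For every $p$,
\begin{align*}
I\!I_p&\le[w,\sigma]_{A_p}^{\frac1p}
\Bigl[\sum_Q(\av\phi^\sigma_Q)^{p-1}a_Q\Bigr]^{\frac1p}
\Bigl[\sum_Q(\av g^w_Q)^{p'-1}b_Q\Bigr]^{\frac1{p'}}
\lesssim[w,\sigma]_{A_p}^{\frac1p}[\sigma]_{A_\infty}^{\frac1p}.
\end{align*}
Here Lemma~\ref{l:embed} controls the first bracket. By \eqref{e:cake} and \eqref{e:b}, the second
is at most $C\int(M^wg)^{p'-1}g\,w\lesssim1$.

For \eqref{e:weak}, let $\|u\|_{L^p(w)}=1$ and $v=w\one_E$, with $0<w(E)<\infty$. The weak type
bound for sparse operators \cite{HLi} gives $I\lesssim[w]_{A_p}w(E)^{1/p'}$. By H\"older's
inequality and \eqref{e:cake},
\[
I\!I_s\lesssim\Bigl[\int Mu\,Mv\Bigr]^{\frac1s}\Bigl[\int_EMu\;w\Bigr]^{\frac1{s'}}
\lesssim[w]_{A_p}^{\frac{p'}s+\frac1{ps'}}w(E)^{\frac1{p'}} .
\]
We have used the bounds of \cite{B1}: the norms of $M$ on $L^p(w)$, on $L^{p'}(w^{1-p'})$, and from
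$L^p(w)$ to $L^{p,\infty}(w)$ are at most constants times $[w]_{A_p}^{1/(p-1)}$, $[w]_{A_p}$ and
$[w]_{A_p}^{1/p}$. With $s=\max\{2,(p')^2\}$ the exponent above is at most one.
\end{proof}

\section{Proof of Theorem~\ref{t:walsh}}

Now $\cD_k$ consists of the dyadic intervals of $[0,1)$ of length $2^{-k}$, and $M$ is the dyadic
maximal function. By density and sublinearity, for the upper bounds we may assume that $f\ge0$ and
$f=\E_Kf$ for some $K$. The integers $\xi<2^K$ form a vector space over $\mathbb F_2$ under digitwise
addition $\oplus$. Let $\Gamma_k$ be the span of $2^k,\dots,2^{K-1}$, and let $\pi_k\xi\in\Gamma_k$
be obtained by erasing the digits of $\xi$ below the $k$th. Define
\[
m^\xi_k=\E_k(\chi_\xi f),\qquad d^\xi_k=|m^\xi_{k+1}-m^\xi_k|,\qquad
X^\xi_{k,l}=\sum_{k\le n<l}\xi_n(m^\xi_{n+1}-m^\xi_n).
\]
On $I\in\cD_k$ we have $|m^\xi_k|=|\av{\chi_{\pi_k\xi}f}_I|$ and
$d^\xi_k=|\av{\chi_{\pi_k\xi\oplus2^k}f}_I|$. Also, $|X^\xi_{k,l}|$ depends on $\xi$ only through
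$\pi_k\xi$. For $Q\in\cD_q$, set
\[
\cW_Qf=\max_{\xi<2^K}\ \max_{q\le l\le K}|X^\xi_{q,l}|\,\one_Q,\qquad \cW^*f=\cW_{[0,1)}f .
\]
Paley's formula $\chi_\xi S_\xi f=X^\xi_{0,K}$, see \cite{SWS}, shows that $\cW f\le\cW^*f+f$.

We need two lemmas. The first controls the increments of all the martingales $m^\xi$ by one
sequence, as long as they are not too small.

\begin{Lemma}\label{l:chang}
For each $i\ge1$ there are numbers $\delta^i_I\ge0$, for $I\in\cD_k$ and $k<K$, such that
\begin{equation}\label{e:dpack}
\sum_{I\subset R}\delta^i_I\,f(I)\le8\int_RM_Rf,\qquad R\in\cD,
\end{equation}
and such that on $I\in\cD_k$, for every $\xi<2^K$,
\begin{equation}\label{e:jump}
|m^\xi_k|>2^{-i}\av f_I\quad\Longrightarrow\quad
\min\{d^\xi_k,\,2^{-i}\av f_I\}^2\le\delta^i_I\av f_I^2 .
\end{equation}
\end{Lemma}

\begin{proof}
Let $t=2^{-i}$. For $I\in\cD_k$ and a subspace $V\subset\Gamma_k$, the function
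$f_{I,V}=\sum_{\eta\in V}\av{\chi_\eta f}_I\chi_\eta$ on $I$ is the conditional expectation of $f$
given the characters indexed by $V$. Put $\mathcal E(I,V)=\int_If_{I,V}\log f_{I,V}$. If
$V\subset V'$, then by Pinsker's inequality
\[
\mathcal E(I,V')-\mathcal E(I,V)=\int_If_{I,V'}\log\frac{f_{I,V'}}{f_{I,V}}
\ge\frac{\|f_{I,V'}-f_{I,V}\|_{L^1(I)}^2}{2f(I)} .
\]
Testing the difference against a character, we get
\begin{equation}\label{e:pinsker}
\mathcal E(I,V')-\mathcal E(I,V)\ge\frac{f(I)}2\,\frac{\av{\chi_\eta f}_I^2}{\av f_I^2},
\qquad\eta\in V'\setminus V .
\end{equation}
With $I_\pm$ the children of $I$, define
\begin{gather*}
\Psi(I)=\max_{V\subset\Gamma_k}\bigl[\mathcal E(I,V)-\tfrac12t^2f(I)\dim V\bigr],\\
\tfrac12\delta^i_If(I)=\Psi(I_-)+\Psi(I_+)-\Psi(I),
\end{gather*}
and $\delta^i_I=0$ if $f(I)=0$. We have $\Psi(I)=\int_If\log f$ for $I\in\cD_K$, while the choice
$V=\{0\}$ gives $\Psi(R)\ge f(R)\log\av f_R$. So \eqref{e:dpack} follows by telescoping and
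\eqref{e:stein}.

Let $V$ attain the maximum for $I$, and let $V^+$ be the span of $V$ and $2^k$. On $I_\pm$, the
function $f_{I,V^+}$ agrees with $f_{I_\pm,\pi_{k+1}V}$. The dimension of $\pi_{k+1}V$ is
$\dim V-1$ if $2^k\in V$, and is $\dim V$ otherwise. Using $\pi_{k+1}V$ as a competitor on both
children,
\[
\tfrac12\delta^i_If(I)\ge\mathcal E(I,V^+)-\mathcal E(I,V)+\tfrac12t^2f(I)\one_{\{2^k\in V\}}\ge0 .
\]
Suppose that $|m^\xi_k|>t\av f_I$. Then $\pi_k\xi\in V$, since otherwise, by \eqref{e:pinsker},
adjoining it to $V$ would exceed the maximum. If $2^k\in V$, then $\delta^i_I\ge t^2$. If not, then
$\pi_k\xi\oplus2^k\in V^+\setminus V$, and \eqref{e:pinsker} gives
$\delta^i_I\ge(d^\xi_k)^2/\av f_I^2$. This proves \eqref{e:jump}.
\end{proof}

The second lemma is an exponential inequality in which the increments that escape
Lemma~\ref{l:chang} do not appear. For $\tau>0$ let
\[
P^{\eta,\tau}_{k,l}=\sum_{k\le n<l}\frac{(d^\eta_n)^2}{\max\{d^\eta_n,\tau\}}\,
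\one_{\{|m^\eta_n|>\tau,\ d^\eta_n<4|m^\eta_n|\}} .
\]

\begin{Lemma}\label{l:exp}
Fix $J\in\cD_k$, $\eta<2^K$, $\tau>0$ and $B\ge0$. On $J$, outside a set of measure at most
$2e^{-B}|J|$,
\[
|X^\eta_{k,l}|\lesssim\tau B+|m^\eta_l|+P^{\eta,\tau}_{k,l},\qquad k\le l\le K .
\]
\end{Lemma}

\begin{proof}
Let $h(y)=\sqrt{1+y^2}$ and $\alpha=1/400$. We claim that for $y\in\bbR$, $z\ge0$ and
$|\theta|\le\alpha/4$,
\[
\frac12\sum_\pm\exp\bigl(\pm\theta z-\alpha[h(y\pm z)-h(y)]\bigr)
\le\exp\bigl(\min\{z,z^2\}\one_{\{|y|>1,\ z<4|y|\}}\bigr).
\]
Since $h$ is convex and $|h'|\le1$, the left side is always at most
$\cosh(5\alpha z/4)\le\exp(\min\{z,z^2\})$. There are two other cases. If $z\ge4\max\{1,|y|\}$, then
$h(y\pm z)-h(y)\ge z-1-2|y|\ge z/4$, and both exponents are nonpositive. If $|y|\le1$ and $z<4$, we
use $h''\ge1/133$ on $[-5,5]$ to bound the left side by
$\cosh(5\alpha z/4)\exp(-\alpha z^2/266)\le1$.

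By the claim, for either sign,
\[
\exp\Bigl(\pm\frac{\alpha}{4\tau}X^\eta_{k,l}-\alpha h(m^\eta_l/\tau)+\alpha h(m^\eta_k/\tau)
-\frac1\tau P^{\eta,\tau}_{k,l}\Bigr),\qquad k\le l\le K,
\]
is a supermartingale on $J$ that starts at $1$. It ever exceeds $e^B$ only on a set of measure at
most $e^{-B}|J|$. Since $1\le h(y)\le1+|y|$, the lemma follows.
\end{proof}

Fix an integer $j\ge0$. For $1\le s\le3$, the $s$th power of our square function is
\[
G_s=\sum_I\av f_I^s\Bigl[\sum_{i=1}^{j+1}2^{(i-j)(2-s)}\delta^i_I\Bigr]\one_I .
\]
It controls $\cW$ in the following sense.

\begin{Theorem}\label{t:good}
There is an absolute constant $C$ with this property. If $0\le f\le1$, $Q\in\cD_q$ with $q\le K$,
$\lambda>0$ and $A\ge0$, then
\[
\bigl|\{x\in Q:\cW_Qf>C\lambda(2^j+2^{-j}A),\ Mf\le\lambda,\ G_s\le\lambda^s\}\bigr|
\le16\lambda^{-1}e^{-A}|Q| .
\]
\end{Theorem}

\begin{proof}
We may assume that $\av f_Q\le\lambda$, so $\int_Qf^2\le\lambda|Q|$. Put $\tau_\nu=2^{-\nu}\lambda$.
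A \emph{tile} is a pair $(I,\omega)$ with $I\subset Q$, $I\in\cD_k$, $k\le K$, and
$\omega\in\Gamma_k$. A tile $(I',\omega')$ with $I'\in\cD_{k'}$ is \emph{below} $(I,\omega)$ if
$I'\subset I$ and $\omega'=\pi_{k'}\omega$. For incomparable tiles, the functions
$\chi_\omega\one_I$ are orthogonal.

For $\nu\ge j$, let $\cT_\nu$ consist of the maximal tiles among those with
$|\av{\chi_\omega f}_I|>\tau_{\nu+1}$. By Bessel's inequality,
\[
\sum_{(J,\eta)\in\cT_\nu}|J|\le4^{\nu+1}\lambda^{-1}|Q| .
\]
Apply Lemma~\ref{l:exp} to each $(J,\eta)\in\cT_\nu$, with $\tau=\tau_\nu$ and $B=A+\nu\log8$. The
exceptional sets have total measure at most $16\lambda^{-1}e^{-A}|Q|$. Fix $x\in Q$ outside of them,
with $Mf(x)\le\lambda$ and $G_s(x)\le\lambda^s$. All functions below are evaluated at $x$, and $I_n$
is the interval of $\cD_n$ containing $x$.

\medskip
We first check that, for all $\eta$, $k$ and $l$,
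\begin{equation}\label{e:P}
P^{\eta,\tau_j}_{k,l}\lesssim2^j\lambda .
\end{equation}
Consider an index $n$ counted in this sum. Write $d=d^\eta_n$, $a=\av f_{I_n}$ and
$\mu=\max\{\tau_j,d/4\}$, so that $\mu<|m^\eta_n|\le a\le\lambda$. Choose $i\ge1$ with
$\mu/2\le2^{-i}a<\mu$. Then $2^i\le2^{j+1}a/\lambda$, and in particular $i\le j+1$. Since
$2^{-i}a\ge d/8$, \eqref{e:jump} gives $d^2\le64\delta^i_{I_n}a^2$. Therefore
\[
\frac{d^2}{\max\{d,\tau_j\}}\le64\cdot2^ia\,\delta^i_{I_n}
\lesssim2^j\lambda^{1-s}\cdot2^{(i-j)(2-s)}a^s\delta^i_{I_n}.
\]
In the last step we wrote $2^i=2^{i(2-s)}2^{i(s-1)}$ and used the bound on $2^i$ in the second
factor. The sum over $n$ is at most $C2^j\lambda^{1-s}G_s$, which proves \eqref{e:P}.

\medskip
Now fix $\xi$ and $l\in[q,K]$. For $\nu\ge j$, let $k_\nu$ be the least $n\in[q,l]$ such that
$(I_n,\pi_n\xi)$ is below a member of $\cT_\nu$, and let $k_\nu=l$ if there is no such $n$. Put
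$k_{j-1}=l$. The sequence $k_\nu$ is nonincreasing, and
\begin{equation}\label{e:small}
|m^\xi_n|\le\tau_{\nu+1},\qquad q\le n<k_\nu,\quad \nu\ge j .
\end{equation}
Thus $m^\xi_n=0$ for $q\le n<k_\infty:=\min_\nu k_\nu$, and so $|X^\xi_{q,k_\infty}|\le\lambda$.

Call $\nu\ge j$ \emph{active} if $k_\nu<k_{\nu-1}$. The ranges $[k_\nu,k_{\nu-1})$ for active $\nu$
partition $[k_\infty,l)$. Given an active $\nu$, pick $(J,\eta)\in\cT_\nu$ above
$(I_{k_\nu},\pi_{k_\nu}\xi)$, say with $J\in\cD_k$. Then $\pi_{k_\nu}\eta=\pi_{k_\nu}\xi$, and
\begin{align*}
|X^\xi_{k_\nu,k_{\nu-1}}|&=|X^\eta_{k,k_{\nu-1}}-X^\eta_{k,k_\nu}|\\
&\lesssim\tau_\nu(A+\nu)+|m^\xi_{k_\nu}|+|m^\xi_{k_{\nu-1}}|+P^{\eta,\tau_\nu}_{k,k_{\nu-1}} .
\end{align*}
For $\nu=j$, the last term is bounded by \eqref{e:P}. For $\nu>j$ it is zero. Indeed, suppose that
$|m^\eta_n|>\tau_\nu$ for some $k\le n<k_{\nu-1}$. Then $(I_n,\pi_n\eta)$ is below a member of
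$\cT_{\nu-1}$. So is $(I_{n'},\pi_{n'}\xi)$ with $n'=\max\{n,k_\nu\}<k_{\nu-1}$, which contradicts
the definition of $k_{\nu-1}$.

It remains to add the values of $|m^\xi|$ at the endpoints of the ranges. Each endpoint occurs at
most twice, and is either $l$, or $k_j$, or $k_\nu$ for an active $\nu>j$. The value is at most
$\lambda$ in the first two cases, and at most $\tau_\nu$ in the third, by \eqref{e:small}.
Altogether,
\[
|X^\xi_{q,l}|\lesssim2^j\lambda+\sum_{\nu\ge j}\tau_\nu(A+\nu+1)\lesssim\lambda(2^j+2^{-j}A).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{t:walsh}]
Let $1<p\le2$ and $N=[w]_{A_p}^{1/(p-1)}$, so that $[w]_{A_\infty}\lesssim[w]_{A_p}\le N$. Choose
$j$ with $\sqrt N\le2^j<2\sqrt N$. Put $\kappa=1$ if $p<2$, and $\kappa=\log(e+N)$ if $p=2$.

We use the sharp reverse H\"older inequality and the sharp openness of $A_p$, from \cite{HP,HPR}.
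They provide $c=c(p)\in(0,1)$ such that
\begin{gather}
\frac{w(E)}{w(Q)}\le2\Bigl(\frac{|E|}{|Q|}\Bigr)^{c/N},\qquad E\subset Q\in\cD,\label{e:RH}\\
[w]_{A_s}\lesssim N^{p-1},\qquad|s-p|\le c/N .\label{e:open}
\end{gather}
Decreasing $c$, we may assume that these $s$ lie in $[\frac{1+p}2,3]$, and that $s\le1+\frac p2$ if
$p<2$. Then $\sum_{i=1}^{j+1}2^{(i-j)(2-s)}\lesssim\kappa$. As $N^{1/N}\simeq1$, \eqref{e:open} also
gives $[\sigma]_{A_\infty}\lesssim N$ for $\sigma=w^{1-s'}$, and, by \cite{B1},
$\|M\|_{L^s(w)}^s\lesssim N^p$. Writing $f=\phi\sigma$, Lemma~\ref{l:embed} and \eqref{e:dpack} show
that for each $i$,
\[
\sum_I\av f_I^s\delta^i_Iw(I)\le[w]_{A_s}\sum_I(\av\phi^\sigma_I)^{s-1}\delta^i_If(I)
\lesssim N^p\int f^sw .
\]
Consequently
\begin{equation}\label{e:G}
\int\bigl((Mf)^s+G_s\bigr)w\lesssim\kappa N^p\int f^sw,\qquad|s-p|\le c/N .
\end{equation}

Let $\varepsilon=c_1/N$ and $1/p_\pm=1/p\mp\varepsilon$. We take $c_1=c_1(p)$ so small that $p_\pm$
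and $(1-\varepsilon)p_\pm$ are within $c/N$ of $p$. Suppose first that $e^{-N}<f\le1$ on the set
where $f\ne0$. We claim that
\begin{equation}\label{e:flat}
\int(\cW^*f)^rw\lesssim\kappa N^{\frac{3p}2}\int f^pw,\qquad r\in\{p_-,p_+\}.
\end{equation}
Let $C_1,C_2$ be large constants depending on $p$. Given $\mu>0$, define $\lambda$ and $A$ by
\[
\mu=C_1\sqrt N\max\{\lambda,\lambda^{1-\varepsilon}\},\qquad A=C_2N+\log^+(1/\lambda).
\]
Let $s=r$ if $\lambda\ge1$, and $s=(1-\varepsilon)r$ otherwise, so that
$\mu^r=C_1^rN^{r/2}\lambda^s$. Choose $C_2$ so that $2(16e^{-C_2N})^{c/N}\le1/54$. Since
$N^{-1}\log^+(1/\lambda)\le c_1^{-1}\lambda^{-\varepsilon}$, we can then choose $C_1$ so that
$\lambda\le\mu$ and $C\lambda(2^j+2^{-j}A)\le\mu$.

The set $\{\cW^*f>\mu\}$ is the union of the maximal intervals $Q\in\cD_q$, $1\le q\le K$, on which
$\max_\xi|X^\xi_{0,q}|>\mu$. If $x\in Q$ and $Mf(x)\le\lambda$, then
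$d^\xi_{q-1}(x)\le\lambda\le\mu$, and maximality gives $\cW^*f(x)\le2\mu+\cW_Qf(x)$. So
Theorem~\ref{t:good} and \eqref{e:RH} imply
\[
w(\cW^*f>3\mu)\le\tfrac1{54}\,w(\cW^*f>\mu)+w\bigl(C_1^rN^{r/2}F>\mu^r\bigr),
\]
where $F$ is the sum of $(Mf)^s+G_s$ over the two possible values of $s$. Integrate against
$r\mu^{r-1}d\mu$. The first term on the right is absorbed, because $3^r\le27$ and $\cW^*f$ is
bounded. For our $f$ we have $f^s\lesssim f^p$, so \eqref{e:G} yields \eqref{e:flat}.

\medskip
A general $f\ge0$ is a finite sum $\sum_ne^{nN}f_n$, where the $f_n$ have disjoint supports and are
of the type just considered. Put
\[
g_n=e^{nN}\cW^*f_n,\qquad\beta_n=e^{nNp}\int f_n^pw,\qquad
\theta=\frac p{2p_+}=\frac12-\frac{p\varepsilon}2 .
\]
For $m\le n$, H\"older's inequality and \eqref{e:flat} give
\begin{align*}
\int(g_mg_n)^{\frac p2}w&\le\Bigl[\int g_m^{p_+}w\Bigr]^\theta\Bigl[\int g_n^{p_-}w\Bigr]^{1-\theta}
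\lesssim\kappa N^{\frac{3p}2}e^{-c_1p^2(n-m)/2}\beta_m^\theta\beta_n^{1-\theta}.
\end{align*}
Since $p\le2$, we have $(\cW^*f)^p\le2\sum_{m\le n}(g_mg_n)^{p/2}$. Summing,
\[
\int(\cW^*f)^pw\lesssim\kappa N^{\frac{3p}2}\sum_n\beta_n=\kappa N^{\frac{3p}2}\int f^pw .
\]
Thus $\|\cW\|_{L^p(w)}\lesssim\kappa^{1/p}N^{3/2}$, as required.
\end{proof}

It remains to show that the exponent cannot be lowered.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{t:walsh}]
Let $n$ be odd. Group the first binary digits of $x$, in order, as
\[
y_1,\ \epsilon_1,\ y_2,\ \epsilon_2,\ \dots,\ y_n,\ \epsilon_n,\ z,\ b,
\]
where each $\epsilon_m$ is one digit, and $y_m,z,b\in\mathbb F_2^n$. Let
$g(y)=\operatorname{sign}\sum_{i=1}^n(-1)^{y(i)}$, with martingale differences
$\Delta_1g,\dots,\Delta_ng$. By Khintchine's inequality,
\[
\sum_i\E|\Delta_ig|\ge\sum_i\E\bigl[g(y)(-1)^{y(i)}\bigr]
=\E\Bigl|\sum_i(-1)^{y(i)}\Bigr|\gtrsim\sqrt n .
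\]
Let $f$ be $2^{3n}$ times the indicator of the set where
\[
z=y_1\oplus\dots\oplus y_n,\qquad\epsilon_m=0\ \text{ and }\ (-1)^{b(m)}=g(y_m)\ \text{ for all }m .
\]
Then $\int f=1$. Let $\Omega_m=\{\epsilon_1=\dots=\epsilon_{m-1}=0,\ \epsilon_m=1\}$, which has
measure $2^{-m}$. Given $a\in\mathbb F_2^n$, let $\xi$ have the digits $a$ in the positions of each
of $y_m,\dots,y_n$ and $z$, the digit $1$ in the position of $b(m)$, and zeros elsewhere. On the
support of $f$,
\[
\chi_\xi=(-1)^{a\cdot(y_1\oplus\dots\oplus y_{m-1})}g(y_m).
\]
At $x\in\Omega_m$, only the positions of $y_m$ contribute to Paley's formula. Indeed, the earlier
digits of $\xi$ and the digit in the position of $\epsilon_m$ are zero, and $f$ vanishes on the
interval determined by the digits of $x$ up to $\epsilon_m$. Hence
$|S_\xi f(x)|=2^{m-1}|\sum_ia(i)\Delta_ig(y_m)|$. Maximizing over $a$, we find
\[
\cW f\ge2^{m-2}\sum_i|\Delta_ig(y_m)|\quad\text{on }\Omega_m,
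\qquad\text{so that}\qquad\int\cW f\gtrsim n^{3/2}.
\]

Let $q=1+1/n$. Then $\|f\|_q\le8$ and $\|M\|_{L^q}\le n+1$. Rubio de Francia's function
$U=\sum_{k\ge0}(2n+2)^{-k}M^kf$ satisfies
\[
f\le U,\qquad\|U\|_1\le\|U\|_q\le16,\qquad MU\le(2n+2)U .
\]
For $w=U^{1-p}$ we therefore have $[w]_{A_p}\le(2n+2)^{p-1}$ and $\int f^pw\le\int f=1$. Finally,
\[
n^{3/2}\lesssim\int\cW f\le\|\cW f\|_{L^p(w)}\|U\|_1^{1/p'}\lesssim\|\cW\|_{L^p(w)} .
\]
For large $t$, take the largest odd $n$ with $(2n+2)^{p-1}\le t$. For bounded $t$, use
$\Phi_p\ge1$.
\end{proof}

\end{document}
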